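\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\GL}{\mathrm{G}\mathcal{L}}
\newcommand{\Lm}{\mathcal{L}_\mu}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\dia}[1]{\langle #1\rangle}
\newcommand{\FV}{\mathrm{FV}}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\act}{\mathfrak{a}}
\newcommand{\dual}{\mathrm{d}}
\newcommand{\Ys}{\mathcal{Y}}
\newcommand{\Stop}{\mathsf{stop}}
\newcommand{\Jump}{\mathsf{jump}}
\newcommand{\Loop}{\mathsf{loop}}
\newcommand{\dn}{{\downarrow}}

\title{Fixpoints as Games with at Most One Extra Variable}
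\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
First-order game logic and the first-order modal $\mu$-calculus are known to be equiexpressive and deductively equivalent, but the known translation into games needs more and more auxiliary individual variables as formulas grow. The exact cost is determined here for every signature and every number $k$ of variables. One auxiliary variable always suffices. None is needed if and only if no atomic game over $k$ variables is in-place, meaning that it overwrites some variables and reads all that it overwrites. In particular, when quantifiers are the only actions, the $k$-variable fragments of the two logics coincide for every $k$.

The same bounds hold for derivations in finite-variable proof calculi, and the roundtrip translations are provable within these bounds. As a consequence, the fixpoint variable hierarchy collapses to its second level at the cost of at most one individual variable.
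\end{abstract}

\section{Introduction}

A fixpoint formula may restart any of the fixpoints that enclose it, whereas a game can only repeat the loop that is currently being played. A translation from fixpoints to games must therefore remember which fixpoint is to be restarted. Propositional game logic has no place to keep this information, and it is strictly less expressive than the modal $\mu$-calculus \cite{BGL}. First-order logics can keep it in variables. In this way Abou El Wafa and Platzer \cite{AP25} proved that first-order game logic $\GL$ and the first-order $\mu$-calculus $\Lm$ are equiexpressive and have equivalent proof calculi.

Their translation takes one fresh individual variable for every fixpoint variable, and two more to hold distinct values. Binary coding would make this number logarithmic. However, a fixed number of variables has only a fixed number of equality patterns, and a general structure has no named elements to store. The number of variables is the dimension of the state space of a game, and it is the basic resource of first-order fixpoint logics \cite{KV96}. So it matters whether games need unboundedly more of it than fixpoints do.

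This article shows that they do not. The idea is that a fixpoint which is hard to compute provides its own storage. If its iteration goes on for many rounds, the rounds tell many elements apart, and a single variable can store a number by pointing to an element of the right kind. If the iteration stops early, it can be unrolled. The difficulty is that both things happen in different parts of one structure, and plays move back and forth between these parts. The translation therefore uses loops wherever storage is already available and unrolls everywhere else. Every round of unrolling that changes something contributes to new storage, and a counting argument bounds the number of such rounds independently of the structure.

\subsubsection*{Contributions}

Write $\GL^k$ and $\Lm^k$ for the fragments with $k\geq1$ individual variables. Call an atomic game \emph{in-place} if it binds at least one variable and reads every variable that it binds. The ordinary modality $x\leftarrow\act(x)$ is in-place, and a quantifier is not. The following holds for every signature and every $k$.
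\begin{enumerate}
\item There is a computable, semantics-preserving translation of $\Lm^k$ into $\GL^{k+1}$.
\item If no atomic game over $k$ variables is in-place, there is one into $\GL^k$.
\item Otherwise $\GL^k$ is strictly less expressive than $\Lm^k$, already over a single countable structure.
\end{enumerate}
The translations in the first two items also transfer derivations, and their roundtrips are provable, with the same number of variables (Theorem~\ref{thm:equivalence}). Thus both halves of the main theorem of \cite{AP25} hold with the optimal number of variables. Table~\ref{tab:overview} gives an overview. The translations produce long formulas. With a bounded number of variables, polynomial length is impossible unless Boolean formulas simulate circuits with polynomial overhead (Proposition~\ref{prop:length}).

\begin{table}[ht]
\centering
\begin{tabular}{lll}
\toprule
\textbf{Signature} & \textbf{Auxiliary variables} & \textbf{Reference}\\
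\midrule
arbitrary & one per fixpoint variable, plus two & \cite{AP25}\\
without in-place games & none & Theorem~\ref{thm:equivalence}\\
with in-place games & exactly one & Theorems~\ref{thm:equivalence} and~\ref{thm:lower}\\
\bottomrule
\end{tabular}
\caption{The cost of translating $k$-variable fixpoint formulas into games.}\label{tab:overview}
\end{table}

\subsubsection*{Outline}

Section~\ref{sec:logics} recalls the logics and gives their finite-variable calculi. Section~\ref{sec:algebras} introduces algebras in which truth and provability can be treated together. The central construction is in Section~\ref{sec:core}, and equiexpressiveness and equivalence are derived from it in Section~\ref{sec:equivalence}. Optimality is proved in Section~\ref{sec:optimal}. Related work is discussed in Section~\ref{sec:related}.

\section{Game Logic and $\mu$-Calculus with Finitely Many Variables}\label{sec:logics}

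Syntax and semantics are those of \cite{AP25}. The proof calculi need a small change before they can be confined to finitely many variables.

\subsection{Syntax and Semantics}

A \emph{signature} consists of function symbols, relation symbols and \emph{action symbols}. An action symbol $\act$ with $\ell$ inputs and $m$ outputs gives rise to \emph{atomic games} $g$ of the form $\bar x\leftarrow\act(\bar\theta)$, with $m$ distinct variables $\bar x$ and $\ell$ terms $\bar\theta$. This game \emph{binds} the set $\BV(g)$ of the variables $\bar x$ and \emph{reads} the set $\FV(g)$ of the variables in $\bar\theta$. It is \emph{in-place} if $\emptyset\neq\BV(g)\subseteq\FV(g)$.

A \emph{structure} with domain $D$ is a first-order structure that also assigns to every action symbol $\act$ and every $\bar d\in D^\ell$ an upward closed family $\act(\bar d)$ of subsets of $D^m$. A \emph{state} $\omega$ assigns elements of $D$ to the individual variables. For a set $Z$ of states,
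\[
\dia gZ=\bigl\{\omega:\{\bar e\in D^m:\omega[\bar x\mapsto\bar e]\in Z\}\in\act(\omega(\bar\theta))\bigr\}.
\]
Every signature contains equality and the \emph{quantifier}, an action symbol with no input and one output whose family consists of the nonempty sets. Its atomic games are written $x:=*$, and $\exists x$ stands for $\dia{x:=*}$. All other action symbols are uninterpreted.

Let $p$ range over atomic formulas, including $\top$ and $\bot$, and $X$ over fixpoint variables. The formulas of $\Lm$, and the formulas and games of $\GL$, are given by
\begin{align*}
\Lm:\quad&\varphi::=p\mid X\mid\neg\varphi\mid\varphi\land\varphi\mid\dia g\varphi\mid\mu X.\varphi,\\
\GL:\quad&\varphi::=p\mid X\mid\neg\varphi\mid\varphi\land\varphi\mid\dia\alpha\varphi,
\qquad\alpha::=g\mid{?\varphi}\mid\alpha\cup\alpha\mid\alpha;\alpha\mid\alpha^*\mid\alpha^\dual .
\end{align*}
In $\mu X.\varphi$ the variable $X$ occurs only positively, and the formula denotes the least fixpoint in the lattice of sets of states. The operators $\lor,\forall,[g],\nu$ and $\alpha\cap\beta=(\alpha^\dual\cup\beta^\dual)^\dual$ are defined by duality. A game formula never binds $X$, which is then called a \emph{parameter}. A formula is \emph{closed} if it has no free fixpoint variables or parameters. It is \emph{over $V$} if all its individual variables, free or bound, belong to $V$. From now on $V$ is finite and nonempty, states are restricted to $V$, and $\Lm^V$ and $\GL^V$ are the sets of closed formulas over $V$. They are also written $\Lm^k$ and $\GL^k$ when $|V|=k$.

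The semantics of $\GL$ is given by the standard translation $F$ into $\Lm$ \cite{Parikh}. It fixes atomic formulas and parameters, commutes with the connectives, and sends $\dia\alpha\varphi$ to $F_\alpha(F\varphi)$, where
\begin{align*}
F_g(\chi)&=\dia g\chi,&F_{?\psi}(\chi)&=F\psi\land\chi,&F_{\alpha\cup\beta}(\chi)&=F_\alpha(\chi)\lor F_\beta(\chi),\\
F_{\alpha;\beta}(\chi)&=F_\alpha(F_\beta(\chi)),&F_{\alpha^\dual}(\chi)&=\neg F_\alpha(\neg\chi),&F_{\alpha^*}(\chi)&=\mu X.(\chi\lor F_\alpha(X)),
\end{align*}
with $X$ not free in $\chi$ or $\alpha$. This translation adds no individual variables. For closed game formulas, $\chi$ has at most one free fixpoint variable throughout the recursion, so two fixpoint variables suffice (see \cite{Pauly}).

The free individual variables of $\Lm$ formulas are determined by $\FV(X)=\emptyset$, $\FV(\mu X.\varphi)=\FV(\varphi)$ and $\FV(\dia g\varphi)=\FV(g)\cup(\FV(\varphi)\setminus\BV(g))$, together with the usual clauses. For game formulas, $\FV(\psi)=\FV(F\psi)$.

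\subsection{Proof Calculi}

The two calculi over $V$ manipulate only closed formulas over $V$. They share the propositional tautologies, modus ponens, the quantifier-free axioms of equality, the monotonicity rule from $\varphi\to\psi$ to $\dia g\varphi\to\dia g\psi$, and the following axioms.
\[
\begin{array}{lll}
(\mathrm C)&\psi\land\dia g\varphi\to\dia g(\psi\land\varphi)&\FV(\psi)\cap\BV(g)=\emptyset\\
(\exists)&\varphi\to\exists x\,\varphi&\\
(\mathrm{Vac})&\exists x\,\psi\to\psi&x\notin\FV(\psi)\\
(\mathrm E_1)&\exists x\,(x=\theta)&x\text{ not in }\theta\\
(\mathrm E_2)&x=\theta\land\exists x\,(x=\theta\land\varphi)\to\varphi\quad&x\text{ not in }\theta
\end{array}
\]
The calculus $\vdash_\mu^V$ adds the axiom $\varphi[X\mapsto\mu X.\varphi]\to\mu X.\varphi$ and the rule from $\varphi[X\mapsto\psi]\to\psi$ to $\mu X.\varphi\to\psi$. The calculus $\vdash_{\mathrm G}^V$ instead adds the equivalences
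\begin{align*}
\dia{?\psi}\varphi&\leftrightarrow\psi\land\varphi,&\dia{\alpha\cup\beta}\varphi&\leftrightarrow\dia\alpha\varphi\lor\dia\beta\varphi,\\
\dia{\alpha;\beta}\varphi&\leftrightarrow\dia\alpha\dia\beta\varphi,&\dia{\alpha^\dual}\varphi&\leftrightarrow\neg\dia\alpha\neg\varphi,
\end{align*}
the axiom $\varphi\lor\dia\alpha\dia{\alpha^*}\varphi\to\dia{\alpha^*}\varphi$, and the rule from $\varphi\lor\dia\alpha\psi\to\psi$ to $\dia{\alpha^*}\varphi\to\psi$. In $\Gamma\vdash\varphi$ the members of $\Gamma$ serve as further axioms.

The calculi of \cite{AP25} have an axiom of quantifier instantiation whose substitution operation may introduce fresh variables. It is replaced here by the last four displayed axioms, which avoid substitution in the manner of Tarski \cite{Tarski}. As in \cite{AP25}, an \emph{equivalence} of two logics is a pair of translations that preserve provability and whose two composites send every formula to a provably equivalent one.

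\section{Game Algebras}\label{sec:algebras}

The translation will be verified in an arbitrary Boolean algebra in which games, but not necessarily all fixpoints, have a meaning. Power set algebras then yield the semantic results and Lindenbaum algebras the deductive ones.

\begin{definition}
A \emph{$V$-algebra} is a Boolean algebra $B$ with an element for each atomic formula over $V$ and a monotone map $\dia g$ for each atomic game over $V$, subject to the conditions below. An element $b$ is \emph{$x$-independent} if $\exists x\,b=b$.
\begin{enumerate}
\item[(A1)] $b\leq\exists x\,b$.
\item[(A2)] The $x$-independent elements form a Boolean subalgebra containing the atomic formulas without $x$. If $x\notin\FV(g)$, it contains $\dia gb$ whenever $x\in\BV(g)$ or $b$ is $x$-independent.
\item[(A3)] $c\land\dia gb\leq\dia g(c\land b)$ if $c$ is $x$-independent for all $x\in\BV(g)$.
\item[(A4)] The equality axioms, including $(\mathrm E_1)$ and $(\mathrm E_2)$ with any element for $\varphi$, have value $\top$.
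\end{enumerate}
\end{definition}

An \emph{environment} $\eta$ maps fixpoint variables to elements of $B$. The value $\sem\varphi\eta$ is defined recursively, where $\sem{\mu X.\psi}\eta$ is the least pre-fixpoint of $b\mapsto\sem\psi\eta[X\mapsto b]$, if there is one. A formula is \emph{total} in $B$ if all its subformulas have values under all environments. The values of a total formula are monotone in the variables that occur only positively. Hence these least pre-fixpoints are fixpoints. Substituting total formulas for fixpoint variables preserves totality and has the expected effect on values.

A \emph{game algebra} is a $V$-algebra in which $F\psi$ is total for every game formula $\psi$ over $V$, parameters allowed. The value of $\psi$ is that of $F\psi$, and each game $\alpha$ acts as a monotone map $\dia\alpha$.

\begin{lemma}[Quantifiers and Copying]\label{lem:copy}
In a $V$-algebra, $\exists x\,b$ is the least $x$-independent element above $b$. Quantifiers commute, preserve finite joins, and satisfy $\exists x(c\land b)=c\land\exists x\,b$ for $x$-independent $c$. Put $s^x_yb=\exists x(x=y\land b)$. For distinct variables $x,y$ the map $s^x_y$ preserves $\bot$ and binary meets. For all $x,y$ and all $y$-independent $b$,
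\[
\exists y\,s^x_yb=\exists x\,b\qquad\text{and}\qquad s^y_xs^x_yb=b .
\]
\end{lemma}

\begin{proof}
The first claim follows from (A1), (A2) and monotonicity, and with (A2) and (A3) it implies the other claims about quantifiers. Let $x,y$ be distinct. By (A1) and $(\mathrm E_2)$, the elements $s^x_yb$ and $b$ have the same meet with $x=y$. So $s^x_yb\land s^x_yb'=\exists x(x=y\land b\land s^x_yb')=s^x_y(b\land b')$. If $b$ is $y$-independent, then $\exists y(y=x\land b)=b$ by $(\mathrm E_1)$, which gives both identities. They are trivial when $x$ and $y$ are the same variable.
\end{proof}

\begin{lemma}[Coincidence]\label{lem:coincidence}
If $\varphi$ is total, $x\notin\FV(\varphi)$ and all values of $\eta$ are $x$-independent, then $\sem\varphi\eta$ is $x$-independent.
\end{lemma}

\begin{proof}
By induction on $\varphi$, using (A2). For $\mu X.\psi$, let $u$ be its value and $h(b)=\sem\psi\eta[X\mapsto b]$. The element $h(\forall x\,u)$ is $x$-independent and below $h(u)=u$, so it is below $\forall x\,u$. Thus $u\leq\forall x\,u$.
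\end{proof}

\begin{lemma}[Soundness and Lindenbaum Algebras]\label{lem:lindenbaum}
\leavevmode
\begin{enumerate}
\item The calculus $\vdash^V_{\mathrm G}$ preserves the value $\top$ in every game algebra. The calculus $\vdash^V_\mu$ does so in every $V$-algebra in which all formulas of $\Lm^V$ are total.
\item The power set algebra of the states of a structure is a game algebra in which all formulas are total.
\item For either calculus and any set of hypotheses, the closed formulas modulo provable equivalence form a game algebra. Each closed formula of that calculus is total in it and has its own class as value.
\end{enumerate}
\end{lemma}

\begin{proof}
In the first item, Lemma~\ref{lem:coincidence} handles the side conditions, and the rest holds by definition. The second item is the Knaster--Tarski theorem. In the third, a class is $x$-independent exactly if it has a representative in which $x$ is not free, by $(\exists)$ and (Vac). So the shared axioms give (A1)--(A4). An induction on formulas and games shows that the value of a formula under $\eta$ is the class obtained by substituting representatives of $\eta$. The axiom and the rule for $\mu$, or for ${}^*$, say precisely that the relevant class is a least pre-fixpoint.
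\end{proof}

Call an element \emph{global} if it is $x$-independent for all $x\in V$. In a power set algebra only $\bot$ and $\top$ are global. The next lemma permits the same case distinction in general.

\begin{lemma}[Case Distinction]\label{lem:cases}
Given finitely many global elements of a game algebra $B$, the algebra $B$ is a finite product of game algebras in each of which these elements become $\bot$ or $\top$. Values of game formulas are computed componentwise.
\end{lemma}

\begin{proof}
For global $c$, (A3) and monotonicity give $c\land\dia gb=c\land\dia g(c\land b)$, and likewise for $\neg c$. So $b\mapsto(c\land b,\neg c\land b)$ is an isomorphism onto a product. The factors are $V$-algebras, since (A1)--(A4) can be written as equations. A product of two monotone maps has a least pre-fixpoint exactly if both maps do, and it is the pair of theirs. Hence totality passes to the factors and values are computed componentwise. Repeat this for each given element.
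\end{proof}

\section{Fixpoints as Games}\label{sec:core}

Fix $V=\{x_1,\dots,x_k,z\}$ with $k\geq0$. This section turns fixpoints into games without adding variables, provided that $z$ holds no information whenever a fixpoint is restarted.

A formula is \emph{positive} if it is built from literals and fixpoint variables by $\land,\lor,\dia g,[g],\mu,\nu$. Pushing negations inward makes a closed formula positive and affects neither its totality nor its value in any $V$-algebra. A positive formula is \emph{thin} if the body of each of its fixpoints begins with $\exists z$ or $\forall z$.

\begin{theorem}[Thin Fixpoints as Games]\label{thm:thin}
For every thin formula $\varphi$ over $V$ one can compute a game formula $H\varphi$ over $V$, whose parameters are free fixpoint variables of $\varphi$, with the following property. In every game algebra over $V$, the formula $\varphi$ is total and has the same values as $H\varphi$.
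\end{theorem}

The proof occupies the rest of this section. All elements below belong to one arbitrary game algebra.

\subsection{Registers}

An \emph{$n$-register} consists of a $z$-independent element $R$, its \emph{range}, and pairwise disjoint elements $\rho_1,\dots,\rho_n$ with $R\leq\exists z\,\rho_i$ for all $i$. Within the range, the number $i$ can be stored by choosing $z$ so that $\rho_i$ holds.

Every finite list $\Lambda$ of elements defines an $n$-register. Let $\tau_1,\dots,\tau_r$ be the \emph{types} of $\Lambda$, that is, the conjunctions that contain each entry of $\Lambda$ either negated or unnegated. With $t_l=\exists z\,\tau_l$, define the Boolean combinations
\[
R_\Lambda=\text{``at least $n$ of $t_1,\dots,t_r$''},\qquad
\rho_i=\bigvee_{l\leq r}\bigl(\tau_l\land\text{``exactly $i-1$ of $t_1,\dots,t_{l-1}$''}\bigr).
\]
The $\rho_i$ are pairwise disjoint. By Lemma~\ref{lem:copy}, $\exists z\,\rho_i$ says that at least $i$ of the $t_l$ hold, so it lies above $R_\Lambda$.

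For a $z$-independent element $E$ and $0\leq j\leq k$, put $E^j=\exists x_{j+1}\cdots\exists x_k\,E$. Then $E^k=E$ and $E^0$ is global. The \emph{traces} of $E$ are the elements $s^{x_j}_zE^j$ for $1\leq j\leq k$. The following lemma says that only boundedly many disjoint sets can each avoid the storage created by their predecessors.

\begin{lemma}[Counting]\label{lem:counting}
Let $E_0,\dots,E_N$ be pairwise disjoint and $z$-independent. Suppose that each $E_q$ is disjoint from $R_{\Lambda_q}$, where $\Lambda_q$ contains the traces of all $E_i$ with $i<q$. Then $\bigwedge_{i\in I}E_i^0=\bot$ whenever $|I|>n^k$.
\end{lemma}

\begin{proof}
Show by downward induction on $j$ that $\bigwedge_{i\in I}E_i^j=\bot$ whenever $|I|>n^{k-j}$. For $j=k$ this is disjointness. Assume it for some $j\geq1$ and let $|I|>n^{k-j+1}$. Put $q=\max I$, $I'=I\setminus\{q\}$ and $b=\bigwedge_{i\in I'}E_i^{j-1}$.

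Say that a type of $\Lambda_q$ \emph{covers} $i\in I'$ if it contains $s^{x_j}_zE_i^j$ unnegated. Since $s^{x_j}_z$ preserves meets and $\bot$, a nonzero type covers at most $n^{k-j}$ indices. By Lemma~\ref{lem:copy},
\[
E_i^{j-1}=\exists z\,s^{x_j}_zE_i^j=\bigvee\{t_l:\tau_l\neq\bot\text{ and }\tau_l\text{ covers }i\}.
\]
Hence $b$ is a join of meets of elements $t_l$, where the types occurring in each meet are nonzero and together cover $I'$. As $|I'|\geq n^{k-j+1}$, each meet involves at least $n$ different types. Therefore $b\leq R_{\Lambda_q}$ and $E_q\leq\neg b$. Since $\neg b$ is independent of $x_j,\dots,x_k$, also $E_q^{j-1}\leq\neg b$, as required.
\end{proof}

\subsection{Playing within the Range of a Register}

Let $\mu X.\psi$ be a thin formula whose proper subformulas are total. Assume that its bound fixpoint variables are distinct from each other and from the free ones. Let $\Ys$ be the set of the bound ones, including $X$, and let $n=|\Ys|$. The values of the free ones are fixed throughout.

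Take an $n$-register $R,(\rho_Y)_{Y\in\Ys}$ and elements $(v_Y)_{Y\in\Ys}$. The element $v_Y$ is an estimate for $Y$, to be used outside $R$. With all of these as parameters, define the games
\begin{align*}
\Stop(\theta)&={?\theta};(?\bot)^\dual,&
\Jump_Y&=({?R};z:=*;{?\rho_Y})\cup\Stop(\neg R\land v_Y),\\
\Loop_\mu(\rho,\alpha)&=({?\rho};\alpha)^*;{?\neg\rho},&
\Loop_\nu(\rho,\alpha)&=\Loop_\mu(\rho,\alpha^\dual)^\dual .
\end{align*}
Note that $\dia{\Stop(\theta)}b=\theta$ for all $b$. Each subformula $\chi$ of $\mu X.\psi$ is assigned a game $\gamma(\chi)$. For literals and for variables outside $\Ys$ it is $\Stop(\chi)$. Otherwise, with $Y\in\Ys$ and $\sigma\in\{\mu,\nu\}$,
\begin{align*}
\gamma(\chi\lor\chi')&=\gamma(\chi)\cup\gamma(\chi'),&\gamma(\dia g\chi)&=g;\gamma(\chi),&\gamma(Y)&=\Jump_Y,\\
\gamma(\chi\land\chi')&=\gamma(\chi)\cap\gamma(\chi'),&\gamma([g]\chi)&=g^\dual;\gamma(\chi),&\gamma(\sigma Y.\chi)&=\Jump_Y;\Loop_\sigma(\rho_Y,\gamma(\chi)).
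\end{align*}
A jump to $Y$ inside $R$ stores $Y$, and the play leaves loops until it reaches that of $Y$. A jump outside $R$ ends the play with the estimate.

Write $J_Yb=\dia{\Jump_Y}b=(R\land\exists z(\rho_Y\land b))\lor(\neg R\land v_Y)$. For given $Y$ and $b$ put $e(y)=(\rho_Y\land y)\lor(\neg\rho_Y\land b)$. The definitions yield
\begin{equation}\label{eq:loop}
\dia{\gamma(\sigma Y.\chi)}b=J_Yb^*,\quad\text{where $b^*$ is the $\sigma$-fixpoint of }b'\mapsto e(\dia{\gamma(\chi)}b').
\end{equation}
The register properties yield
\begin{align}
J_{Y'}e(y)&=J_{Y'}b&&\text{for $Y'\neq Y$ and all $y$},\label{eq:other}\\
J_Ye(y)&=(R\land y)\lor(\neg R\land v_Y)&&\text{for $z$-independent $y$}.\label{eq:own}
\end{align}

For a proper subformula $\chi$ and a variable $Y$ bound in it, define the \emph{canonical value} $\eta^\chi(Y)$ from the outside in. It is the value of the subformula that binds $Y$, under $\eta$ updated with the canonical values of the variables bound further out in $\chi$. Canonical values are monotone in $\eta$ by positivity, and $z$-independent by thinness.

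\begin{lemma}[Comparison]\label{lem:comparison}
Let $\preceq$ be either $\leq$ or $\geq$, and let $\chi$ be a proper subformula of $\mu X.\psi$. Suppose that $J_Yb\preceq\eta(Y)$ for all $Y\in\Ys$ free in $\chi$, and that $\neg R\land v_Y\preceq\neg R\land\eta^\chi(Y)$ for all $Y$ bound in $\chi$. Then $\dia{\gamma(\chi)}b\preceq\sem\chi\eta$.
\end{lemma}

\begin{proof}
By induction on $\chi$. Everything except the fixpoint case follows from monotonicity. Let $\chi=\mu Y.\chi'$, let $h(y)=\sem{\chi'}\eta[Y\mapsto y]$, and let $u=\eta^\chi(Y)$ be the least fixpoint of $h$. All values of $h$ are $z$-independent. Take $e$ and $b^*$ as in \eqref{eq:loop} for $\mu Y.\chi'$.

\emph{Case $\leq$.} By \eqref{eq:own} and the assumption, $J_Ye(u)\leq u$. By \eqref{eq:other}, the induction hypothesis applies to $e(u)$ and $\eta[Y\mapsto u]$, and it gives $\dia{\gamma(\chi')}e(u)\leq h(u)=u$. So $e(u)$ is a pre-fixpoint of the map in \eqref{eq:loop}. Thus $b^*\leq e(u)$ and $J_Yb^*\leq u$.

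\emph{Case $\geq$.} Put $y=u\land J_Yb^*$. The canonical values of $\chi'$ at $\eta[Y\mapsto y]$ lie below those at $\eta[Y\mapsto u]$. Moreover, $b^*$ is a value of $e$, so \eqref{eq:other} applies to it. The induction hypothesis therefore gives $\dia{\gamma(\chi')}b^*\geq h(y)$, whence $b^*\geq e(h(y))$. Since $h(y)\leq h(u)=u$ and $\neg R\land v_Y\geq\neg R\land u$, equation \eqref{eq:own} gives $J_Yb^*\geq h(y)$. Hence $h(y)\leq y$, and $u\leq y\leq J_Yb^*$.

For $\nu Y.\chi'$ reverse all inequalities in the two cases and use $y=u\lor J_Yb^*$.
\end{proof}

The outermost fixpoint is not yet known to exist, so it is treated separately. For the fixed environment $\eta$ put
\[
h(y)=\sem\psi\eta[X\mapsto y],\qquad p_X(y)=h(y),\qquad p_Y(y)=\eta[X\mapsto y]^\psi(Y)\quad(Y\neq X).
\]
Each $p_Y$ is monotone and has $z$-independent values.

\begin{lemma}[Approximation]\label{lem:approx}
The element $w=\dia{\gamma(\mu X.\psi)}\bot$ has the following properties.
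\begin{enumerate}
\item If $h(y)\leq y$ and $v_Y\leq p_Y(y)$ for all $Y\in\Ys$, then $w\leq y$.
\item If $\neg R\land p_Y(w)\leq v_Y$ for all $Y\in\Ys$, then $h(w)\leq w$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $e$ and $b^*$ as in \eqref{eq:loop} for $\mu X.\psi$ and $b=\bot$, so that $w=J_Xb^*$. In the first item, $J_Xe(h(y))\leq h(y)\leq y$ by \eqref{eq:own}. Lemma~\ref{lem:comparison} at $\eta[X\mapsto y]$ gives $\dia{\gamma(\psi)}e(h(y))\leq h(y)$. So $b^*\leq e(h(y))$ and $w\leq y$. In the second item, Lemma~\ref{lem:comparison} at $\eta[X\mapsto w]$ gives $\dia{\gamma(\psi)}b^*\geq h(w)$. So $b^*\geq e(h(w))$, and $w\geq h(w)$ by \eqref{eq:own}.
\end{proof}

\subsection{The Translation}

It remains to improve the estimates and the register together until the second item of Lemma~\ref{lem:approx} applies.

\begin{proof}[Proof of Theorem~\ref{thm:thin}]
Proceed by induction on the length of $\varphi$, counting literals as single symbols. The translation fixes literals and variables and commutes with connectives and modalities. A greatest fixpoint is reduced to a least one by dualizing the formula and complementing its free variables, which preserves thinness and length.

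So let $\varphi=\mu X.\psi$, with the notation of the previous subsection, and let $N=n^{k+1}$. Start from $v^0_Y=\bot$. For $q=0,\dots,N$ let $\Lambda_q$ list the traces of all $E_{i,Y}$ with $i<q$ and $Y\in\Ys$. Let $w_q$ be the element $w$ of Lemma~\ref{lem:approx} for the $n$-register of $\Lambda_q$ and the estimates $v^q_Y$. Put
\[
E_{q,Y}=p_Y(w_q)\land\neg v^q_Y\land\neg R_{\Lambda_q},\qquad v^{q+1}_Y=v^q_Y\lor E_{q,Y}.
\]
By the induction hypothesis and substitution, $h$ and all $p_Y$ are given by game formulas over $V$. Hence so are all the elements just defined, and these formulas depend on neither the algebra nor $\eta$. Let $H\varphi$ be the formula for
\[
u=w_0\lor\dots\lor w_N .
\]
It has to be shown that $u$ is the least pre-fixpoint of $h$.

Suppose $h(y)\leq y$. If $v^q_Y\leq p_Y(y)$ for all $Y$, then $w_q\leq y$ by Lemma~\ref{lem:approx}. Then $E_{q,Y}\leq p_Y(w_q)\leq p_Y(y)$, so also $v^{q+1}_Y\leq p_Y(y)$. By induction on $q$, it follows that $u\leq y$.

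Both $u$ and $h(u)$ are values of game formulas. To prove $h(u)\leq u$, Lemma~\ref{lem:cases} therefore allows the assumption that each global element $E^0_{q,Y}$ is $\bot$ or $\top$, and that $\bot\neq\top$. For fixed $Y$, the elements $E_{q,Y}$ satisfy the hypotheses of Lemma~\ref{lem:counting}. So at most $n^k$ of them are nonzero. There are $n$ variables $Y$ and $n^{k+1}+1$ rounds, so in some round $q$ all $E_{q,Y}$ vanish. Lemma~\ref{lem:approx} then gives $h(w_q)\leq w_q$. By the previous paragraph $u\leq w_q$, so $u=w_q$ is a pre-fixpoint.
\end{proof}

\section{Equiexpressiveness and Equivalence}\label{sec:equivalence}

Any formula can be made thin with a fresh variable $z$. Without in-place games even this variable can be saved, because a variable that is about to be overwritten without being read is free for other use.

\subsection{One Auxiliary Variable}

Let $z\notin V$ and let $B$ be a game algebra over $V\cup\{z\}$. By (A2), its $z$-independent elements form a $V$-algebra $B_z$.

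\begin{proposition}[Fresh Variable]\label{prop:fresh}
For $\varphi\in\Lm^V$ one can compute $H\varphi\in\GL^{V\cup\{z\}}$ such that, for every such $B$, the formula $\varphi$ is total in $B_z$ and its value there is the value of $H\varphi$ in $B$. If $\varphi$ is total in $B$ as well, it has the same value in $B$.
\end{proposition}

\begin{proof}
For a positive formula $\chi$ over $V$, let $\chi^z$ be the thin formula obtained by putting $\exists z$ in front of each fixpoint body. It is total in $B$ by Theorem~\ref{thm:thin}. Show by induction that $\chi$ is total in $B_z$ and agrees with $\chi^z$ under all environments in $B_z$. For $\sigma X.\chi'$, the map on $B$ defined by $\exists z\,\chi'^z$ extends the map on $B_z$ defined by $\chi'$. It takes its values in $B_z$, so its $\sigma$-fixpoint lies in $B_z$ and is the $\sigma$-fixpoint of the restriction.

Now make $\varphi$ positive and put $H\varphi=H(\varphi^z)$. If $\varphi$ is total in $B$, then by Lemma~\ref{lem:coincidence} its subformulas have values in $B_z$ under all environments in $B_z$. The same induction shows that these are their values in $B_z$.
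\end{proof}

\subsection{No Auxiliary Variable}

\begin{proposition}[Thinning]\label{prop:thinning}
Let $z\in V$ and let $\varphi$ be a positive formula over $V$ without in-place games. One can compute a thin formula $\varphi'$ over $V$ such that, in every game algebra over $V$, the formula $\varphi$ is total and has the same values as $\varphi'$.
\end{proposition}

\begin{proof}
Call a thin formula \emph{forgetful} if it comes with a variable $x\in V$ such that all its values in all game algebras are $x$-independent. By induction on $\varphi$, construct $\varphi'$ as a combination by $\land$ and $\lor$ of fixpoint variables, closed fixpoint-free formulas and forgetful formulas. Literals, variables and connectives are immediate, and $[g]$ and $\nu$ are dual to the following cases.

\emph{Case $\dia g\psi$.} If $g$ binds a variable that it does not read, then $\dia g\psi'$ is forgetful by (A2). Otherwise $g$ binds nothing, and (A3) gives both $b\land\dia g\top\leq\dia gb$ and $\neg b\land\dia gb\leq\dia g\bot$. So $\dia g\bot\lor(\dia g\top\land\psi')$ is as required.

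\emph{Case $\mu X.\psi$.} Write $\psi'=\beta(X,\theta_1,\dots,\theta_r)$. Here $\beta$ is a combination by $\land$ and $\lor$, the $\theta_l$ are the forgetful formulas with their variables $y_l$, and the arguments that do not involve $X$ and are not forgetful are suppressed. Define monotone maps $f:B^r\to B$ and $f':B\to B^r$ by
\[
f(\bar Z)=\beta(\bot,s^{y_1}_zZ_1,\dots,s^{y_r}_zZ_r),\qquad f'(X)=(s^z_{y_1}\theta_1(X),\dots,s^z_{y_r}\theta_r(X)).
\]
By Lemma~\ref{lem:copy}, $f(f'(X))=\beta(\bot,\bar\theta(X))$. The Boolean identity $\beta(X,\bar\theta)=\beta(\bot,\bar\theta)\lor(X\land\beta(\top,\bar\theta))$ shows that $f\circ f'$ and $\psi'$ have the same pre-fixpoints.

Consider the system $\bar Z=f'(f(\bar Z))$. Its right-hand sides are thin formulas that begin with $\exists z$. Solve it by Beki\v c elimination \cite{AN}: substitute $\mu Z_r.(\text{last right-hand side})$ for $Z_r$ in the other equations, solve these recursively, and substitute back. Every formula that arises is thin, hence total by Theorem~\ref{thm:thin}. So all the least pre-fixpoints used in the elimination exist, and it produces thin formulas $\bar\zeta$ for the least pre-fixpoint of $f'\circ f$.

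Then $f(\bar\zeta)$ is a fixpoint of $f\circ f'$. If $f(f'(b))\leq b$, then $f'(b)$ is a pre-fixpoint of $f'\circ f$, so $\bar\zeta\leq f'(b)$ and $f(\bar\zeta)\leq b$. Thus $f(\bar\zeta)$ is the value of $\mu X.\psi$. It has the required form, since each $s^{y_l}_z\zeta_l$ is forgetful.
\end{proof}

\subsection{Equivalence}

Let $W=V$ if no atomic game over $V$ is in-place, and let $W=V\cup\{z\}$ with a fresh $z$ otherwise.

\begin{theorem}[Finite-Variable Equiexpressiveness and Equivalence]\label{thm:equivalence}
There is a computable translation $H:\Lm^V\to\GL^W$ with the following properties.
\begin{enumerate}
\item $\varphi$ and $H\varphi$ are true in the same states of every structure.
\item $\Gamma\vdash^V_\mu\varphi$ implies $H\Gamma\vdash^W_{\mathrm G}H\varphi$, and $\Delta\vdash^W_{\mathrm G}\psi$ implies $F\Delta\vdash^W_\mu F\psi$.
\item $\vdash^W_\mu\varphi\leftrightarrow FH\varphi$ for $\varphi\in\Lm^V$, and $\vdash^W_{\mathrm G}\psi\leftrightarrow HF\psi$ for $\psi\in\GL^V$.
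\end{enumerate}
In particular, if $W=V$, then $F$ and $H$ form an equivalence of $\GL^V$ and $\Lm^V$.
\end{theorem}

\begin{proof}
If $W=V$, make $\varphi$ positive and apply Proposition~\ref{prop:thinning} and then Theorem~\ref{thm:thin}. Otherwise use Proposition~\ref{prop:fresh}. For a game algebra $B$ over $W$, put $A=B$ in the first case and $A=B_z$ in the second. In both cases every $\varphi\in\Lm^V$ is total in $A$, and its value there is that of $H\varphi$ in $B$. This is also the value of $\varphi$ in $B$ whenever $\varphi$ is total in $B$. Now apply Lemma~\ref{lem:lindenbaum} to suitable algebras $B$.

Power set algebras give the first item. For the second, let $B$ be the Lindenbaum algebra of $H\Gamma$ for $\vdash^W_{\mathrm G}$. All members of $\Gamma$ have value $\top$ in $A$, hence so does $\varphi$, and $H\varphi$ is derivable. Similarly, all members of $\Delta$ have value $\top$ in the Lindenbaum algebra of $F\Delta$ for $\vdash^W_\mu$. Hence so does $\psi$, whose value there is the class of $F\psi$.

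For the third item, use the two Lindenbaum algebras without hypotheses. In that of $\vdash^W_\mu$, the equal values of $\varphi$ and $H\varphi$ are the classes of $\varphi$ and $FH\varphi$. In that of $\vdash^W_{\mathrm G}$, the equal values of $F\psi$ and $HF\psi$ are the classes of $\psi$ and $HF\psi$.
\end{proof}

Since $F$ needs only two fixpoint variables, the collapse of the fixpoint variable hierarchy proved in \cite{AP25} is refined as follows.

\begin{corollary}[Variable Hierarchy]\label{cor:collapse}
Every formula of $\Lm^k$ is provably equivalent to one with two fixpoint variables and at most $k+1$ individual variables. If no atomic game over $k$ variables is in-place, $k$ individual variables suffice.
\end{corollary}

For example, regard the edges of a Kripke structure as binary relations. Replacing $\Diamond\chi$ by $\exists y(E(x,y)\land\exists x(x=y\land\chi))$ embeds the propositional $\mu$-calculus into $\Lm^2$. So each of its formulas is equivalent to a game formula whose only atomic games are $x:=*$ and $y:=*$, and to a formula of $\Lm^2$ with two fixpoint variables. Within the propositional $\mu$-calculus, no fixed number of fixpoint variables is enough \cite{BGL}.

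\begin{remark}[Equality]
The semantic inclusion of $\Lm^k$ in $\GL^{k+1}$ also holds for logics without equality. Proposition~\ref{prop:fresh} uses equality only in the traces $s^{x_j}_zE^j$. In a power set algebra, the same set is defined by exchanging $x_j$ and $z$ in the formula for $E^j$. To make this exchange available, run the recursion of Theorem~\ref{thm:thin} with closed game formulas in place of the parameters.
\end{remark}

\section{Optimality}\label{sec:optimal}

This section shows that the auxiliary variable is needed in all the cases in which Theorem~\ref{thm:equivalence} uses it.

\begin{theorem}[Necessity]\label{thm:lower}
Suppose that some atomic game over $V$ is in-place. Then there are a countable structure and a formula of $\Lm^V$ that is not equivalent over this structure to any formula of $\GL^V$.
\end{theorem}

The proof reduces to the following result of Berwanger, Gr\"adel and Lenzi \cite{BGL}: some formula $\varphi_0$ of the propositional $\mu$-calculus is not equivalent, over Kripke structures, to any formula of propositional game logic.

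One may assume that $\varphi_0$ has edge labels $1,\dots,r$ and no proposition symbols. Indeed, replace each such symbol $P$ by $\dia{l_P}\top$ for a new label $l_P$. A game formula for the result would give one for the original on replacing $l_P$ by $?P$. Let $K$ be the disjoint union of all finite Kripke structures with these labels, taken up to isomorphism. By the finite model property of the $\mu$-calculus \cite{Kozen}, $\varphi_0$ is not equivalent over $K$ to any propositional game formula.

\subsection{A Structure without Spare Room}

Let $V=\{x_1,\dots,x_k\}$, numbered so that the given in-place game is $g_0=(x_1,\dots,x_m\leftarrow\act(\bar\theta))$. The structure will spread each node of $K$ over all $k$ variables, so that overwriting a variable without using its value loses the node.

Take disjoint countably infinite sets $T$ and $C$. A \emph{cell} is a set of $m$ elements of $T$ and $k-m$ elements of $C$. Colour the cells with nodes of $K$ so that every colour occurs, and so that every bijection between finite sets that preserves sorts and colours extends to such a permutation of $T\cup C$. Fra\"iss\'e's theorem \cite[Section 7.1]{Hodges} provides this colouring, since there are countably many finite coloured structures and they amalgamate. Let $G$ be the group of all these permutations. Every sort-preserving bijection between finite sets that contain no cell extends to an element of $G$. In particular, each $(k-m)$-element subset of $C$ lies in cells of all colours.

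The domain consists of the elements of $C$, the \emph{labels} $0,\dots,r$, and the subsets of $T$ of size at most $m$, with $t\in T$ identified with $\{t\}$. The \emph{content} of a subset of $T$ is the subset itself, and the content of any other element is $\emptyset$. Each function symbol returns the union of the contents of its arguments if this has size at most $m$, and $\emptyset$ otherwise. Relation symbols other than equality are empty. Action symbols other than $\act$ and the quantifier are given empty families.

To interpret $\act$, write $d^m$ for the constant tuple $(d,\dots,d)$, and let $u$ be the union of the contents of the inputs $d_1,\dots,d_\ell$. Put $U\in\act(\bar d)$ exactly if one of the following holds.
\begin{enumerate}
\item[(N0)] $d_1$ is the label $0$.
\item[(N1)] $d_1$ is a label $l\geq1$ and $(l-1)^m\in U$.
\item[(N2)] $d_1$ is not a label, $|u|=m$, and $c^m\in U$ for more than $k-m$ elements $c\in C$.
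\item[(N3)] $d_1$ is not a label, $|u|=m$, and there are a label $l\geq1$, a set $S\subseteq C$ of size $k-m$ and a tuple $\bar t$ of $m$ distinct elements of $T$ such that $U$ contains $\bar t$, $l^m$ and all $c^m$ with $c\in S$, and $K$ has an $l$-edge from the colour of $u\cup S$ to the colour of $\{\bar t\}\cup S$.
\end{enumerate}
The group $G$ acts on this structure by automorphisms that fix the labels. A set of states is \emph{invariant} if it is closed under $G$. All formulas and games preserve invariance.

A state is \emph{live} if $x_1,\dots,x_m$ hold distinct elements of $T$ and the other variables hold distinct elements of $C$. Its colour is that of the cell it enumerates. Live states of the same colour are conjugate under $G$, and any two live states are conjugate apart from any one chosen coordinate. For an invariant set $Z$, let $Z\dn\subseteq K$ be the set of colours of its live states. The map $\dn$ preserves complements and arbitrary unions. At a live state no term denotes a label, and the content of a term consists of the values of those $x_i$, $i\leq m$, that occur in it.

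\begin{lemma}[Simulating Fixpoints]\label{lem:simulate}
There is $\varphi\in\Lm^V$ with $\sem\varphi\dn=\sem{\varphi_0}_K$.
\end{lemma}

\begin{proof}
Let $g_1=(x_1,\dots,x_m\leftarrow\act(x_1,\dots,x_1))$, and put $M_0=\dia{g_1}\bot$ and $M_l=\neg M_0\land\dia{g_1}M_{l-1}$. By induction on $l$, the formula $M_l$ holds exactly if $x_1$ is the label $l$. Obtain $\varphi$ from $\varphi_0$ by translating $\dia l\chi$ as
\[
\dia{g_0}\Bigl(\bigvee_{i>m}x_1=x_i\ \lor\ M_l\ \lor\ \bigl(\neg M_0\land\dots\land\neg M_r\land\dia{g_0}\top\land\chi\bigr)\Bigr),
\]
and boxes dually. Evaluate this at a live state whose elements of $C$ form the set $S$, and let $U$ be the set of outputs that satisfy the postcondition. The formula $\dia{g_0}\top$ is true at live states and false when all variables hold elements of $C$. So $U$ contains $c^m$, for $c\in C$, exactly if $c\in S$. Among the constant tuples of labels it contains only $l^m$. It contains a tuple $\bar t$ of distinct elements of $T$ exactly if $\chi$ holds in the resulting live state. Only (N3) can apply, and $S$ lies in cells of all colours. Hence $\dn$ turns this modality into $\dia l$. The claim follows by induction on $\varphi_0$ for invariant environments, with transfinite iteration for the fixpoints.
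\end{proof}

\subsection{Reduction to Propositional Games}

Let $Z$ be invariant. A propositional game $\beta$ \emph{matches} a game $\alpha$ over $V$ at $Z$ if, for all invariant $Z'$,
\[
Z'\subseteq Z\ \Rightarrow\ (\dia\alpha Z')\dn\subseteq\dia\beta(Z'\dn)
\qquad\text{and}\qquad
Z'\supseteq Z\ \Rightarrow\ (\dia\alpha Z')\dn\supseteq\dia\beta(Z'\dn).
\]

\begin{lemma}[Propositional Reduction]\label{lem:reduce}
For every $\psi\in\GL^V$ there is a propositional game formula $\psi'$ with $\sem\psi\dn=\sem{\psi'}_K$. Every parameter-free game over $V$ is matched at every invariant $Z$ by some propositional game.
\end{lemma}

\begin{proof}
By simultaneous induction. An atomic formula has the same truth value in all live states. Connectives are immediate. For $\dia\alpha\psi$, match $\alpha$ at $\sem\psi$ and take $Z'=Z$.

\emph{Case $g$ atomic.} If $(\dia gZ)\dn$ is $\emptyset$ or $K$, then $?\bot$ or $(?\bot)^\dual$ matches $g$, by monotonicity. This covers the symbols with empty families. It covers $x_i:=*$, because live states are conjugate apart from $x_i$. Now let $g$ have the symbol $\act$. If it fails to read one of $x_1,\dots,x_m$, then $|u|<m$ at live states, and $(\dia gZ)\dn=\emptyset$. If it binds some $x_i$ with $i>m$, then two live states that differ only in $x_i$ have the same $u$ and the same set of winning outputs. So $(\dia gZ)\dn$ is $\emptyset$ or $K$, again by conjugacy.

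There remain the games that read and bind all of $x_1,\dots,x_m$. Fix a live state, with values $\bar s$ for $x_{m+1},\dots,x_k$, and an invariant set $Z'$. The states $(c^m,\bar s)$ with $c\in C$ and $(l^m,\bar s)$ with $l$ a label contain no cell. So their membership in $Z'$ depends only on which entry of $\bar s$, if any, equals $c$, or on $l$. Let $L(Z')=\{l\geq1:(l^m,\bar s)\in Z'\}$. There are three alternatives, and neither the alternative nor $L(Z')$ depends on the live state.
\begin{enumerate}
\item[(a)] $Z'$ contains $(c^m,\bar s)$ for all $c\in C$ outside $\bar s$. Then $(\dia gZ')\dn=K$ by (N2).
\item[(b)] It contains none of those, and it contains $(c^m,\bar s)$ for all $c$ in $\bar s$. Then $(\dia gZ')\dn=\bigcup_{l\in L(Z')}\dia l(Z'\dn)$ by (N3).
\item[(c)] It contains $(c^m,\bar s)$ for fewer than $k-m$ elements $c\in C$. Then $(\dia gZ')\dn=\emptyset$.
\end{enumerate}
If $Z$ satisfies (a) or (c), it has been dealt with. If it satisfies (b), then the choice among the labels in $L(Z)$ matches $g$, where the empty choice is $?\bot$. Indeed, subsets of $Z$ satisfy (b) or (c), supersets satisfy (a) or (b), and $L$ is monotone.

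\emph{Case $?\psi$, $\alpha_1\cup\alpha_2$, $\alpha_1;\alpha_2$, $\alpha^\dual$.} Apply the same operation to the propositional counterparts. For a choice, match both games at $Z$. For a composition, match $\alpha_2$ at $Z$ and $\alpha_1$ at $\dia{\alpha_2}Z$. For a dual, match $\alpha$ at the complement of $Z$.

\emph{Case $\alpha^*$.} Let $\beta$ match $\alpha$ at $Z^*=\dia{\alpha^*}Z$. If $Z'\subseteq Z$, all stages of the iteration for $\dia{\alpha^*}Z'$ are invariant subsets of $Z^*$. By transfinite induction, their images under $\dn$ lie in $\dia{\beta^*}(Z'\dn)$. If $Z'\supseteq Z$, then $Z''=\dia{\alpha^*}Z'$ contains $Z^*$. So $Z''\dn\supseteq Z'\dn\cup\dia\beta(Z''\dn)$, and hence $Z''\dn\supseteq\dia{\beta^*}(Z'\dn)$. Thus $\beta^*$ matches $\alpha^*$ at $Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
If the formula of Lemma~\ref{lem:simulate} were equivalent to a formula of $\GL^V$, then Lemma~\ref{lem:reduce} would give a propositional game formula equivalent to $\varphi_0$ over $K$.
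\end{proof}

Together with Theorem~\ref{thm:equivalence}, this settles every signature and every number of variables.

\begin{corollary}[Classification]\label{cor:classification}
For every signature and every $k\geq1$ the following are equivalent.
\begin{enumerate}
\item No atomic game over $k$ variables is in-place.
\item $\GL^k$ and $\Lm^k$ are equiexpressive over every structure.
\item $\GL^k$ and $\Lm^k$ are equivalent by semantics-preserving translations.
\end{enumerate}
\end{corollary}

For a relational signature, the first condition says that no action symbol has $\ell$ inputs and $m$ outputs with $1\leq m\leq\min(\ell,k)$. A single ordinary modality therefore produces the interleaved chain $\GL^1<\Lm^1\leq\GL^2<\Lm^2\leq\cdots$ of expressive powers.

\subsection{Length of the Translation}

The formulas $H\varphi$ are long. Some blow-up is unavoidable for any bounded number of variables, unless $\mathsf{P/poly}=\mathsf{NC^1/poly}$.

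\begin{proposition}[Length]\label{prop:length}
Consider the signature with countably many unary relation symbols and no action but the quantifier. Suppose that, for some constant $c$, every formula of $\Lm^1$ is equivalent to a formula of $\GL^c$ of polynomial length. Then every Boolean circuit is equivalent to a Boolean formula of polynomial size.
\end{proposition}

\begin{proof}
Take the domain $\{0,1\}$, a relation $P=\{0\}$, and for each input bit a relation that is full or empty according to that bit. Let the circuit have gates $1,\dots,s$ in topological order, output gate $s$, and negations only at inputs. Let $e_i$ express gate $i$ in terms of input literals and earlier gates, with $\exists x(P(x)\land X_j)$ standing for gate $j$. Put $\varphi_{s+1}=\exists x(P(x)\land X_s)$ and
\[
\varphi_i=\exists x\bigl(\neg P(x)\land\mu X_i.((P(x)\land e_i)\lor(\neg P(x)\land\varphi_{i+1}))\bigr).
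\]
The fixpoint $X_i$ has the value of gate $i$ at $0$, and $\varphi_{i+1}$ reads it only there. So $\varphi_1$ computes the circuit and has length $O(s)$.

On this domain, a formula of $\GL^c$ is a term over the fixed finite algebra of sets of states and monotone maps between them. Each leaf depends on at most one input bit. Such a term of size $t$ is evaluated in Boolean depth $O(\log t)$ by the usual splitting argument \cite{Spira}: evaluate a subterm of between a third and two thirds of the size, in parallel evaluate the rest for each of the boundedly many values of that subterm, and select. Depth $O(\log t)$ gives formula size $t^{O(1)}$.
\end{proof}

\section{Related Work}\label{sec:related}

The closest work is that of Abou El Wafa and Platzer. The logics, the notion of equivalence, and the equiexpressiveness and equivalence theorems without a bound on variables are from \cite{AP25}. Its precursor \cite{AP22} assumes deterministic assignments and two distinct constants, and a propositional counterpart uses sabotage games \cite{AP24}. The loops in $\gamma$, which continue as long as a control variable names their own fixpoint, follow these translations. The device goes back to the folk theorem on while programs \cite{Harel}. With enough named elements, as over the reals, one control variable is easily seen to suffice. What is added here is the construction of storage from the formula itself, the treatment of the states where storage is missing, and the exact classification. A formalization of translations between game and fixpoint logics has recently appeared \cite{Formal}.

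Game logic is due to Parikh \cite{Parikh}. Its separation from the propositional $\mu$-calculus \cite{BGL} is the basis of Theorem~\ref{thm:lower}, which carries it to every number of variables and every in-place action.

That long inductions separate many finite-variable types is a familiar idea from the work of Kolaitis and Vardi on McColm's conjectures \cite{KV92}. They also introduced $k$-variable least fixpoint logic through simultaneous inductions \cite{KV96}. The classical reduction of simultaneous inductions to single ones adds argument places for tags \cite{Moschovakis}. Two-variable fixpoint logics are compared by arity and by the use of parameters in \cite{GKS}.

The $V$-algebras are cylindric algebras with further operators, and $B_z$ is a neat reduct \cite{HMT}. Beki\v c elimination and the exchange of $f\circ f'$ with $f'\circ f$ are standard \cite{AN}. The evaluation of bounded-variable formulas in a finite algebra is used by Vardi \cite{Vardi}, and the hardness of evaluating $\mu$-calculus formulas on a fixed structure was observed in \cite{DJN}.

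\section{Conclusion}

Fixpoints become games at the cost of one individual variable, and at no cost precisely when no atomic game is in-place. The bound holds uniformly over all structures, and it holds for derivations as well as formulas. The storage that a game needs can be extracted from the stages of the very fixpoint that it is to define.

Two questions remain open. The lower bound concerns uninterpreted actions, so it does not decide whether the auxiliary variable is needed for a fixed interpretation such as differential equations over the reals. And Proposition~\ref{prop:length} gives only a conditional lower bound on the length of translations with the optimal number of variables.

\end{document}
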